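\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bs}{\mathfrak S}
\newcommand{\altdes}{\operatorname{altdes}}
\newcommand{\altmaj}{\operatorname{altmaj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hA}{\widehat A}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[$q$-Gamma coefficients of alternating descents]
{On the $q$-gamma coefficients of alternating descent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Ma, Wang and Wang conjectured that the signed $q$-gamma coefficients
$\hg_{n,k}(q)$ of the joint distribution of alternating descents and the
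alternating major index are divisible by $(1+q)^k$ and have nonnegative
coefficients. We prove the divisibility for all $n$ and $k$, and find further
cyclotomic factors. We prove the positivity for $n=2k+1$, with a combinatorial
interpretation. For arbitrary $n$ we prove it for the first and the last
$k-O(\sqrt k)$ coefficients. The remaining cases of positivity stay open.
We also confirm their conjecture on the binomial moments of the alternating
major index.
\end{abstract}

\maketitle

\section{Introduction}

Write $D(\pi)=\{i:\pi_i>\pi_{i+1}\}$ for the descent set of a permutation
$\pi=\pi_1\cdots\pi_n\in\bs_n$. Following Chebikin~\cite{Che}, the
\emph{alternating descent set} $\widehat D(\pi)$ consists of the odd descents
and the even ascents of $\pi$. Its size is $\altdes(\pi)$ and the sum of its
elements is $\altmaj(\pi)$. Put
$$
\hA_n(t,q)=\sum_{\pi\in\bs_n}t^{\altdes(\pi)}q^{\altmaj(\pi)} .
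$$
Remmel~\cite{Rem} proved that
\begin{equation}\label{remmel}
\sum_{n\ge0}\frac{\hA_n(t,q)}{(1-t)(1-tq)\cdots(1-tq^n)}\frac{z^n}{n!}
=\sum_{h\ge0}t^h\prod_{j=0}^h\bigl(\sec(zq^j)+\tan(zq^j)\bigr).
\end{equation}

Lin, Ma, Wang and Wang~\cite{LMWW} showed that $\hA_n(t,1)$ is unimodal, that
its $\gamma$-vector alternates in sign, and that
$(1+q^m)^{\lfloor n/2m\rfloor}$ divides $\hA_n(1,q)$. Their conjecture that
$\hA_n(t,1)$ is log-concave has recently been proved by Wang and
Zheng~\cite{WZ}. It was also observed in~\cite[Section~5]{LMWW} that there are
polynomials $\hg_{n,k}(q)\in\mathbb Z[q]$ with
\begin{equation}\label{expansion}
\hA_n(t,q)=\sum_{k=0}^{\lfloor(n-1)/2\rfloor}\hg_{n,k}(q)\,
q^{\binom{k+1}2}(-t)^k\prod_{p=k+1}^{n-1-k}(1+tq^p),
\end{equation}
and the following was proposed and checked for $n\le10$.

\begin{conjecture}[\cite{LMWW}]\label{conj}
The polynomial $\hg_{n,k}(q)$ is divisible by $(1+q)^k$, and its coefficients
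are nonnegative.
\end{conjecture}

For ordinary descents and the major index, the corresponding positivity is due
to Han, Jouhet and Zeng~\cite{HJZ}. Their proof rests on Carlitz's linear
recurrence, for which no alternating analog is known. In this paper we work
instead with the values of $\hA_n(t,q)$ at the points $t=-q^{-i}$. This settles
the first half of Conjecture~\ref{conj}, but only part of the second.

\subsection{Main results}

A \emph{doubloon} of order $k\ge1$ is an arrangement
$\delta=(a_1,b_1,\dots,a_k,b_k,c)$ of the numbers $1,\dots,2k+1$ such that
$a_k<c<b_k$ and every $i\in[k-1]$ is
\begin{itemize}
\item either a \emph{rise}: $a_i<a_{i+1}<b_i<b_{i+1}$,
\item or a \emph{fall}: $a_{i+1}<a_i<b_{i+1}<b_i$.
\end{itemize}
These are a variant of the doubloons of Foata and Han~\cite{FH}. Let
$\mathcal D_k$ be the set of doubloons of order $k$, and let $F(\delta)$ be the
set of falls of $\delta$. Let $\widehat F(\delta)$ consist of the falls $i$ with
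$k-i$ odd and the rises $i$ with $k-i$ even. We write $\Sigma S$ for the sum of
the elements of a set $S$.

\begin{theorem}\label{thm:top}
For $k\ge1$,
$$
\hg_{2k+1,k}(q)=(1+q)(1+q^2)\cdots(1+q^k)
\sum_{\delta\in\mathcal D_k}q^{\Sigma\widehat F(\delta)} .
$$
\end{theorem}

For instance, the numbers of doubloons of order $3$ with fall sets
$\emptyset,\{1\},\{2\},\{1,2\}$ are $5,12,12,5$. Hence
$$
\hg_{7,3}(q)=(1+q)(1+q^2)(1+q^3)(12+5q+5q^2+12q^3),
$$
in agreement with the table in~\cite{LMWW}.

Complementation of permutations gives
$\hA_n(t,q)=t^{n-1}q^{\binom n2}\hA_n(1/t,1/q)$, and so
$\hg_{n,k}(q)=q^{k(n-1-k)}\hg_{n,k}(1/q)$. The next theorem therefore applies
to both ends of $\hg_{n,k}(q)$.

\begin{theorem}\label{thm:ends}
Let $r\ge0$ and $k\ge r+2\sqrt r+9$. Then the coefficient of $q^r$ in
$\hg_{n,k}(q)$ is positive for every $n\ge 2k+1$.
\end{theorem}

Let $\Phi_d(q)$ denote the $d$-th cyclotomic polynomial.

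\begin{theorem}\label{thm:div}
Let $n\ge2k+1$. Then $\hg_{n,k}(q)$ is divisible by $(1+q)^k$, and by
$$
\Phi_{2m}(q)^{2\lfloor (k+m)/2m\rfloor-1}\qquad\text{for each }1\le m\le k .
$$
In particular, it is divisible by $(1+q)(1+q^2)\cdots(1+q^k)$.
\end{theorem}

Section~\ref{sec:two} contains an inversion formula and a folding formula.
Theorems~\ref{thm:top} and~\ref{thm:ends} are derived from them in
Section~\ref{sec:pos}. In Section~\ref{sec:div} we prove Theorem~\ref{thm:div}
and the conjecture of~\cite{LMWW} on binomial moments. Section~\ref{sec:end}
describes what is left open.

\section{Two formulas}\label{sec:two}

Throughout, $(q)_a=(1-q)(1-q^2)\cdots(1-q^a)$ and
$$
Y_{n,i}=q^{\binom i2}\hA_n(-q^{-i},q)\qquad(0\le i<n/2).
$$

\subsection{An inversion formula}

The following lemma is an instance of the classical inversion for Bailey pairs.
We include the short proof.

\begin{lemma}\label{lem:inv}
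For $n\ge2k+1$,
\begin{equation}\label{inv}
\hg_{n,k}(q)=\sum_{\substack{a+b=n-2k\\0\le a<b}}
(-1)^a\frac{q^a-q^b}{(q)_a(q)_b}\,Y_{n,k+a}.
\end{equation}
In particular, $\hg_{2k+1,k}(q)=Y_{2k+1,k}$.
\end{lemma}

\begin{proof}
At $t=-q^{-i}$ the terms of~\eqref{expansion} with index less than $i$ vanish,
and we get
$$
Y_{n,i}=\sum_{i\le l<n/2}\hg_{n,l}(q)\,q^{\binom{l-i+1}2}
\frac{(q)_{n-1-l-i}}{(q)_{l-i}} .
$$
So the coefficient of $\hg_{n,l}(q)$ on the right side of~\eqref{inv} is
\begin{equation}\label{coef}
\sum_{i=k}^l(-q)^{i-k}q^{\binom{l-i+1}2}
\frac{(1-q^{n-2i})(q)_{n-1-l-i}}{(q)_{i-k}(q)_{l-i}(q)_{n-k-i}} .
\end{equation}
It equals $1$ if $l=k$. Suppose $l>k$ and put $\xi_i=q^i+q^{n-i}$. Since
$\xi_i-\xi_j=(q^i-q^j)(1-q^{n-i-j})$, the sum~\eqref{coef} equals
$$
q^{\binom{l+1}2-\binom{k+1}2}\sum_{i=k}^l\ 
\prod_{\substack{k\le j\le l\\ j\ne i}}\frac1{\xi_i-\xi_j}.
$$
This vanishes, by Lagrange interpolation of the constant $1$ at
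$\xi_k,\dots,\xi_l$.
\end{proof}

\subsection{A folding formula}

At $t=-q^{-i}$, the positions $i-l$ and $i+l$ carry reciprocal weights. We
therefore fold a permutation at position $i$ and exchange letters that face
each other. Foata and Han~\cite{FH} used this idea for the ordinary major
index. We need it with independent weights, and also in operator form.

For real $a\ne\alpha$, let $w_x(a,\alpha)$ be $1$ if $a<\alpha$ and $-x$ if
$a>\alpha$. For four distinct numbers with $a<b$ and $\alpha<\beta$,
\begin{equation}\label{det}
\det\begin{pmatrix}w_x(a,\alpha)&w_x(a,\beta)\\
w_x(b,\alpha)&w_x(b,\beta)\end{pmatrix}=
\begin{cases}
1+x&\text{if }a<\alpha<b<\beta,\\
x(1+x)&\text{if }\alpha<a<\beta<b,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The first two values are immediate, and in the last case the matrix has two
equal rows or two equal columns. Let
$$
B(z_1,\dots,z_{2k})=\sum_{\pi\in\bs_{2k+1}}\prod_{p\in D(\pi)}z_p .
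$$

\begin{proposition}\label{prop:fold}
For $k\ge1$,
\begin{multline}\label{fold}
(-1)^kx_1\cdots x_{k-1}\,
B(-x_{k-1}^{-1},\dots,-x_1^{-1},-1,-x_1,\dots,-x_k)\\
=\prod_{i=1}^k(1+x_i)\sum_{\delta\in\mathcal D_k}\prod_{i\in F(\delta)}x_i .
\end{multline}
\end{proposition}

\begin{proof}
Write $\pi=u_k\cdots u_1v_1\cdots v_kc$ and $\epsilon_i=\sgn(v_i-u_i)$.
Multiplying the weight of position $k-i$ by $-x_i$ turns it into
$w_{x_i}(u_i,u_{i+1})$. Hence the left side of~\eqref{fold} is
$$
-\sum_\pi\epsilon_1\,w_{x_k}(v_k,c)
\prod_{i=1}^{k-1}w_{x_i}(u_i,u_{i+1})\,w_{x_i}(v_i,v_{i+1}).
$$
Fix $c$ and the sets $\{u_i,v_i\}=\{a_i<b_i\}$, and sum over the two orders of
each set, for $i=1,\dots,k$ in turn. For $i<k$, the $i$-th summation replaces
$\epsilon_iw_{x_i}(u_i,u_{i+1})w_{x_i}(v_i,v_{i+1})$ by $\epsilon_{i+1}$ times
the determinant~\eqref{det}, taken with $x=x_i$ and
$(a,b,\alpha,\beta)=(a_i,b_i,a_{i+1},b_{i+1})$. The last summation gives
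$w_{x_k}(b_k,c)-w_{x_k}(a_k,c)$, which is $-(1+x_k)$ if $a_k<c<b_k$ and $0$
otherwise. Thus exactly the doubloons survive, with the stated weights.
\end{proof}

We pass to the operator form. For continuous functions on $[0,1]$ define
$$
(M_xf)(y)=\int_0^{1-y}f-x\int_{1-y}^1f,\qquad H=M_0,\qquad
(f\wedge g)(a,b)=f(a)g(b)-f(b)g(a).
$$
We regard $f\wedge g$ as a function on the triangle $0<a<b<1$, and write
$I(G)$ for the integral of a function $G$ over this triangle. The kernel of
$M_x$ is $w_x(y,1-y')$. By the Cauchy--Binet formula and~\eqref{det},
\begin{equation}\label{wedge}
M_xf\wedge M_xg=-(1+x)(P+xP')(f\wedge g).
\end{equation}
Here $(PG)(a,b)$ and $(P'G)(a,b)$ are the integrals of $G(a',b')$ over the
regions
$$
a<1-b'<b<1-a'\qquad\text{and}\qquad 1-b'<a<1-a'<b,
$$
respectively. The minus sign appears because $y'\mapsto1-y'$ reverses order.
What matters below is that $P$ and $P'$ preserve nonnegativity.

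Let $\one$ be the constant function $1$, and put
$f_l=M_qM_{q^2}\cdots M_{q^l}\one$, with $f_0=\one$.

\begin{lemma}\label{lem:Y}
For $1\le i<n/2$ we have $Y_{n,i}=(-1)^{i-1}n!\,I(f_{n-1-i}\wedge f_{i-1})$.
\end{lemma}

\begin{proof}
Take $(y_1,\dots,y_n)$ uniformly in $[0,1]^n$. The relative order of
$y_1,1-y_2,y_3,1-y_4,\dots$ is a uniform permutation, and $p$ is one of its
alternating descents exactly when $y_p+y_{p+1}>1$. Thus
$$
\hA_n(-q^{-i},q)=n!\int_{[0,1]^n}\prod_{p=1}^{n-1}
w_{q^{p-i}}(y_p,1-y_{p+1})\,dy .
$$
Replace $y_p$ by $1-y_p$ for all $p\le i$. For $1\le l<i$ the factor with
$p=i-l$ becomes $-q^{-l}w_{q^l}(y_{p+1},1-y_p)$, and the factor with $p=i$
becomes $\sgn(y_i-y_{i+1})$. Integrating out all variables except $y_i$ and
$y_{i+1}$ leaves
$$
Y_{n,i}=(-1)^{i-1}n!\iint\sgn(y-y')f_{i-1}(y)f_{n-1-i}(y')\,dy\,dy',
$$
which is the assertion.
\end{proof}

\section{Positivity properties}\label{sec:pos}

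\begin{proof}[{\bf Proof of Theorem~\ref{thm:top}}]
For $i\in[k]$, let $x_i=q^i$ if $k-i$ is odd and $x_i=q^{-i}$ if $k-i$ is even.
Passing from descents to alternating descents inverts the weights of the even
positions and multiplies by their product. At $t=-q^{-k}$ this product is
$(-q)^k$. The positions $k-i$ and $k+i$ have the same parity, so
$$
\hA_{2k+1}(-q^{-k},q)=(-q)^k
B(-x_{k-1}^{-1},\dots,-x_1^{-1},-1,-x_1,\dots,-x_k).
$$
By Lemma~\ref{lem:inv} and Proposition~\ref{prop:fold},
$$
\hg_{2k+1,k}(q)=(1+q^k)\sum_{\delta\in\mathcal D_k}\ \prod_{i=1}^{k-1}
q^i(1+x_i^{-1})\,x_i^{\chi(i\in F(\delta))},
$$
where $\chi$ is $1$ on true statements and $0$ on false ones. For either parity
of $k-i$, the $i$-th factor equals $(1+q^i)q^i$ if $i\in\widehat F(\delta)$,
and $1+q^i$ otherwise.
\end{proof}

For general $n$ the sum~\eqref{inv} has many terms, and we evaluate it in an
eigenbasis of $H$. This basis is familiar from the enumeration of alternating
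permutations; see Elkies~\cite{Elk}. For odd $m\ge1$ put
$$
\psi_m(y)=\cos\frac{m\pi y}2,\qquad \lambda_m=(-1)^{(m-1)/2}\frac2{m\pi}.
$$
The $\psi_m$ form an orthogonal basis of $L^2[0,1]$, with
$H\psi_m=\lambda_m\psi_m$, $\int\psi_m=\lambda_m$ and $\int\psi_m^2=1/2$.
Therefore
\begin{equation}\label{spec}
H^l\one=2\sum_{m\text{ odd}}\lambda_m^{l+1}\psi_m\qquad(l\ge1),
\end{equation}
and the series converges absolutely and uniformly. Let
$h_e(\lambda,\mu)=\sum_{a+b=e}\lambda^b\mu^a$.

\begin{lemma}\label{lem:compare}
The function $\psi_3\wedge\psi_1$ and the numbers $h_e(\lambda_1,\lambda_3)$
are positive. If $m<m'$ are odd and $N=mm'\ge5$, then
$$
|\psi_{m'}\wedge\psi_m|\le\frac{N(N-1)^2}8\,\psi_3\wedge\psi_1
\qquad\text{and}\qquad
|h_e(\lambda_m,\lambda_{m'})|\le2h_e(\lambda_1,\lambda_3).
$$
\end{lemma}

\begin{proof}
We have $\psi_m(y)=\psi_1(y)p_m(\cos\pi y)$, where $p_m$ is a polynomial of
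degree $(m-1)/2$ with $|p_m|\le m$ on $[-1,1]$. Markov's inequality states that
$\max|p'|\le(\deg p)^2\max|p|$ on $[-1,1]$, so $|p_m'|\le m(m-1)^2/4$ there.
For $0<a<b<1$ put $\xi=\cos\pi a>\eta=\cos\pi b$. Since $p_3(\xi)=2\xi-1$,
\begin{align*}
(\psi_3\wedge\psi_1)(a,b)&=2\psi_1(a)\psi_1(b)(\xi-\eta)>0,\\
|(\psi_{m'}\wedge\psi_m)(a,b)|&\le\psi_1(a)\psi_1(b)(\xi-\eta)\,
mm'\,\frac{(m-1)^2+(m'-1)^2}4 .
\end{align*}
The first bound follows because $(m-1)+(m'-1)\le N-1$. For the second, note
that $h_e(1,-\frac13)=\frac34\bigl(1-(-\frac13)^{e+1}\bigr)\ge\frac23$, while
$|h_e(\lambda,\mu)|\le\frac54$ whenever $|\lambda|\le1$ and $|\mu|\le\frac15$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:ends}}]
Put $s=k-1-r\ge2\sqrt r+8$ and $j=n-1-2k$. Congruences are taken modulo
$q^{r+1}$ in the ring of formal power series. Define
$$
\Lambda(G)=\prod_{l=1}^r(1+q^l)\cdot
I\bigl((P+qP')(P+q^2P')\cdots(P+q^rP')G\bigr)=\sum_{d\ge0}\Lambda_d(G)q^d .
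$$
Every $\Lambda_d$ is nonnegative on nonnegative functions. Also,
\eqref{wedge} with $x=0$ shows that $\psi_3\wedge\psi_1$ is an eigenfunction of
$P$ with the positive eigenvalue $-\lambda_1\lambda_3$. Thus
\begin{equation}\label{strict}
\Lambda_r(\psi_3\wedge\psi_1)\ge I\bigl(P^r(\psi_3\wedge\psi_1)\bigr)>0 .
\end{equation}

Since $M_{q^l}\equiv H$ for $l>r$, we have
$f_{k-1+a}\equiv M_q\cdots M_{q^r}H^{s+a}\one$ for all $a\ge0$.
Lemmas~\ref{lem:inv} and~\ref{lem:Y}, together with~\eqref{wedge}, now give
$$
\hg_{n,k}(q)\equiv(-1)^sn!\sum_{\substack{a+b=j+1\\0\le a<b}}
\frac{q^a-q^b}{(q)_a(q)_b}\,\Lambda(H^{s+b}\one\wedge H^{s+a}\one).
$$
Writing $q^a-q^b=(1-q^b)-(1-q^a)$, one finds
$$
\sum_{\substack{a+b=j+1\\0\le a<b}}\frac{q^a-q^b}{(q)_a(q)_b}
(\lambda^b\mu^a-\lambda^a\mu^b)=(\lambda-\mu)R_j(\lambda,\mu),
$$
where
$$
R_j(\lambda,\mu)=\sum_{a+b=j}\frac{\lambda^b\mu^a}{(q)_a(q)_b}
=\sum_{j_0+j_1+\cdots=j}q^{j_1+2j_2+\cdots}\prod_{l\ge0}h_{j_l}(\lambda,\mu).
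$$
The last equality follows from Euler's identity
$\sum_au^a/(q)_a=\prod_{l\ge0}(1-uq^l)^{-1}$. Inserting~\eqref{spec}, we obtain
$$
\hg_{n,k}(q)\equiv4\,n!\sum_{m<m'}(-\lambda_m\lambda_{m'})^{s+1}
(\lambda_m-\lambda_{m'})\,R_j(\lambda_m,\lambda_{m'})\,
\Lambda(\psi_{m'}\wedge\psi_m).
$$
Hence the coefficient of $q^r$ is a sum, over all $d,j_0,j_1,\ldots\ge0$ with
$\sum_lj_l=j$ and $d+\sum_llj_l=r$, of the quantities
$4\,n!\sum_{m<m'}T_{m,m'}$, where
$$
T_{m,m'}=(-\lambda_m\lambda_{m'})^{s+1}(\lambda_m-\lambda_{m'})\,
\Lambda_d(\psi_{m'}\wedge\psi_m)\prod_{l\ge0}h_{j_l}(\lambda_m,\lambda_{m'}).
$$
By Lemma~\ref{lem:compare} we always have $T_{1,3}\ge0$. By~\eqref{strict} the
inequality is strict for $d=r$ and $j_0=j$. It therefore suffices to show that,
for each choice of $d,j_0,j_1,\dots$, the absolute values of the other terms
add up to at most $\frac12T_{1,3}$.

Let $\nu$ be the number of nonzero $j_l$. Then $\binom\nu2\le r$, so
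$\nu\le1+\sqrt{2r}$. For $N=mm'\ge5$, Lemma~\ref{lem:compare} and the bound
$|\lambda_m-\lambda_{m'}|\le\lambda_1-\lambda_3$ give
$$
|T_{m,m'}|\le2^\nu\cdot\tfrac38(N-1)^2(3/N)^s\,T_{1,3}.
$$
An odd $N\ge5$ has at most $N/5$ factorizations $mm'$ with $m<m'$. Moreover
$s\ge8$ and
$$
\sum_{N\ge5\text{ odd}}N(N-1)^2(5/N)^8
\le80+5^8\Bigl(7^{-5}+\frac12\int_7^\infty x^{-5}dx\Bigr)<124 .
$$
Consequently
$$
\sum_{mm'\ge5}|T_{m,m'}|\le2^\nu\cdot\frac{3\cdot124}{40}
\Bigl(\frac35\Bigr)^sT_{1,3}
\le19\Bigl(\frac35\Bigr)^8
\Bigl(\frac{9\cdot2^{\sqrt2}}{25}\Bigr)^{\sqrt r}T_{1,3}
\le\frac12T_{1,3},
$$
because $2^{\sqrt2}<25/9$ and $19(3/5)^8<1/2$.
\end{proof}

\section{Divisibility properties}\label{sec:div}

\subsection{Proof of Theorem~\ref{thm:div}}

We begin by extending to all $t$ the argument used for $t=1$
in~\cite[Section~4.1]{LMWW}.

\begin{lemma}\label{lem:partial}
For each $n$ there are $C_0,\dots,C_n\in\mathbb Q(q)$, with no poles at roots
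of unity of even order, such that
$$
\hA_n(t,q)=\sum_{p=0}^nC_p(q)\prod_{\substack{0\le l\le n\\ l\ne p}}(1-tq^l).
$$
\end{lemma}

\begin{proof}
The function $\log(\sec z+\tan z)=\sum_ec_ez^e$ is odd and has rational Taylor
coefficients. With $y=q^h$, the product in~\eqref{remmel} equals
$$
\exp\Bigl(\sum_{e\text{ odd}}c_ez^e\,\frac{1-(qy)^e}{1-q^e}\Bigr).
$$
The coefficient of $z^n/n!$ is therefore a polynomial $\sum_{p=0}^nC_p(q)y^p$,
whose denominators are products of factors $1-q^e$ with $e$ odd. Multiplying by
$t^h$ and summing over $h$ gives $\sum_pC_p(q)/(1-tq^p)$, and the lemma follows
from~\eqref{remmel}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:div}}]
Let $\operatorname{ord}$ denote the order of vanishing at a primitive $2m$-th
root of unity. The factor $1+q^{l-i}$ vanishes there exactly when $l-i$ is an
odd multiple of $m$. Counting such $l$ in $[0,n]$ and using
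Lemma~\ref{lem:partial}, we get
$$
\operatorname{ord}Y_{n,i}\ge\Bigl\lfloor\frac{i+m}{2m}\Bigr\rfloor
+\Bigl\lfloor\frac{n-i+m}{2m}\Bigr\rfloor-1 .
$$
Since $\operatorname{ord}\,(q)_a=\lfloor a/2m\rfloor$, the term of~\eqref{inv}
indexed by $(a,b)$ has order at least
\begin{equation}\label{order}
\omega(a)+\omega(b)-1+\operatorname{ord}(q^a-q^b),\quad\text{where }
\omega(a)=\Bigl\lfloor\frac{k+a+m}{2m}\Bigr\rfloor
-\Bigl\lfloor\frac a{2m}\Bigr\rfloor .
\end{equation}
Put $c=\lfloor(k+m)/2m\rfloor$. Then $\omega(a),\omega(b)\ge c$, and so
$\operatorname{ord}\hg_{n,k}\ge2c-1$. This proves the claim about $\Phi_{2m}$.
For $m\le k$ we have $2c-1\ge c$, and $c$ is the exponent of $\Phi_{2m}$ in
$(1+q)\cdots(1+q^k)$. This proves the last claim.

Finally take $m=1$. If $k$ is odd, then $2c-1=k$. If $k$ is even,
then~\eqref{order} equals
$$
k-1+\chi(a\text{ is odd})+\chi(b\text{ is odd})+\chi(b-a\text{ is even}),
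$$
which is at least $k$. Hence $(1+q)^k$ divides $\hg_{n,k}(q)$ in both cases.
\end{proof}

\subsection{The conjecture on binomial moments}

The next statement was conjectured in~\cite[Section~4.3]{LMWW} as a
strengthening of the divisibility of $\hA_n(1,q)$. It turns out to be a
consequence of that divisibility.

\begin{proposition}
For $m\ge1$, $0\le l<m$ and $0\le j<\lfloor n/2m\rfloor$,
$$
\sum_{\substack{\pi\in\bs_n\\ \altmaj(\pi)\equiv l\ (\mathrm{mod}\ 2m)}}
\binom{\altmaj(\pi)}j
=\sum_{\substack{\pi\in\bs_n\\ \altmaj(\pi)\equiv l+m\ (\mathrm{mod}\ 2m)}}
\binom{\altmaj(\pi)}j .
$$
\end{proposition}

\begin{proof}
Let $g(q)=\hA_n(1,q)$. It is divisible by $(1+q^m)^{\lfloor n/2m\rfloor}$,
by~\cite{LMWW} or by Lemma~\ref{lem:partial} at $t=1$. Hence $1+q^m$ divides
$$
\frac{q^jg^{(j)}(q)}{j!}=\sum_{\pi\in\bs_n}\binom{\altmaj(\pi)}jq^{\altmaj(\pi)} .
$$
Reduce this polynomial by the rule $q^m=-1$. The remainder is zero, and its
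coefficient of $q^l$ is the difference of the two sums in the statement.
\end{proof}

\section{Concluding remarks and a further conjecture}\label{sec:end}

Comparing coefficients of $t^0$ and $t^1$ in~\eqref{expansion} shows that
$\hg_{n,0}(q)$ is the Euler number $E_n$ and that
$$
\hg_{n,1}(q)=\sum_{i=1}^{n-1}
\bigl(E_n-\#\{\pi\in\bs_n:\widehat D(\pi)=\{i\}\}\bigr)q^{i-1}.
$$
These coefficients are nonnegative, since by Niven's theorem~\cite{Niv} no
descent class has more than $E_n$ elements. So Conjecture~\ref{conj} holds for
$k\le1$ and for $n=2k+1$. For $k\ge2$ and $n\ge2k+2$, the sign of the
coefficients not covered by Theorem~\ref{thm:ends} is open in general. Our
proof of that theorem uses $M_{q^l}\equiv H$ for $l\ge k$, and cannot reach the
coefficient of $q^k$.

Doubloons may also describe all the coefficients of Han, Jouhet and
Zeng~\cite{HJZ}. Define $\gamma_{n,k}(q)$ as in~\eqref{expansion}, with ordinary
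descents and the major index on the left, and with $t^k$ in place of $(-t)^k$.
Let $\Omega_k\subset[0,1]^{2k+1}$ be the set of real points
$\delta=(a_1,b_1,\dots,a_k,b_k,c)$ satisfying the inequalities of a doubloon.
For $i\in[k-1]$, let $e_i$ be the number of rises larger than $i$, increased by
$1$ if $i$ is a rise and by $i$ if $i$ is a fall. Put
$$
\Theta(\delta)=1-c+q^k(a_k+b_k-c)
+\sum_{i=1}^{k-1}q^{e_i}\,|a_i+b_i-a_{i+1}-b_{i+1}| .
$$

\begin{conjecture}
For $k\ge1$ and $j=n-1-2k\ge0$,
$$
\gamma_{n,k}(q)=\frac{n!}{j!}\prod_{i=1}^k(1+q^i)
\int_{\Omega_k}q^{\Sigma F(\delta)}\,\Theta(\delta)^j\,d\delta .
$$
\end{conjecture}

The case $j=0$ is Proposition~\ref{prop:fold} with $x_i=q^i$, and goes back
to~\cite{FH}. We have also checked the case $(n,k)=(8,3)$, and the case
$(n,k)=(10,4)$ modulo $q^5$.

\end{document}
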